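# NEGATIVE NORM INVARIANT STATES IN DE SITTER QUANTUM COSMOLOGY

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

On a de Sitter background, the second order constraints that make wave functions $SO(4)$ invariant are joined by four boost constraints, which can be solved by group averaging. The resulting inner product is known to be positive when the total weight of the particles exceeds a threshold, and to be sometimes negative below it. We show that for any fixed particle content, of any mass and spin, it has only finitely many negative directions. For gravity coupled to a scalar field of weight $\Delta$ in four dimensions we find their number exactly. The sector with $N\ge3$ scalar quanta has one if $1<N\Delta<3$ and none otherwise.

## 1 Introduction

When Einstein's equations are expanded about a spatially closed solution, each Killing vector gives a constraint that first appears at second order [1,2]. After quantisation these constraints require physical states to be invariant under the isometries of the background [3]. Dowker [4] worked this out for the Halliwell–Hawking model [5] of gravity and a massive scalar on $S^3$, and found that the wave function must be $SO(4)$ invariant. She also noted that a de Sitter background has four more constraints, one for each boost.

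The vacuum is the only normalisable Fock state that satisfies all ten. Higuchi [6] therefore obtained invariant states, and an inner product for them, by averaging over the de Sitter group. Marolf and Morrison [7] studied the convergence of this average. Marolf and Yu [8] recently proved that it is positive, for particles of any spin, when their total weight exceeds the dimension of space. They also found states below this threshold whose norm converges and is negative.

For a light scalar, the case of interest for inflation, many sectors lie below the threshold. Here we determine how much of them is affected. We show that the negative directions in a sector are always finite in number, and we count them in the model of [4]. The idea of reducing many particles to three effective ones is used above the threshold in [8]. What we add is a form of this reduction that holds below the threshold, together with the signs of its terms.

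Section 2 reviews group averaging and states the results. Section 3 describes matrix elements at large boosts. The reduction is made in Section 4, which also proves finiteness. Section 5 evaluates the three particle norms, and Section 6 assembles them for a scalar field. We conclude in Section 7.

## 2 Group Averaging

We work in de Sitter space of unit radius with spatial sections $S^d$, $d\ge2$. The model of [4] has $d=3$. Let $G$ be $SO_0(d+1,1)$, or its double cover if there are fermions, and let $K$ be its rotation subgroup. The anti-hermitian boost generators are $B_a$, $a=1,\dots,d+1$, and $M\subset K$ consists of the rotations commuting with $B_1$. Throughout, $s=\sinh t$.

Each species of particle carries a non-trivial unitary irreducible representation of $G$. We write $V_i$ for the finite linear combinations of its harmonics, that is, its $K$-finite vectors. Its *weight* is the rate at which matrix elements decay under boosts. A scalar of mass $0<m<d/2$ is called *light*, and its weight is the smaller root $\Delta$ of $m^2=\Delta(d-\Delta)$. Heavier scalars have weight $d/2$, and the four dimensional graviton has weight 3 [9].

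A *sector* is an algebraic tensor product $V=V_1\otimes\dots\otimes V_N$, or its symmetrised or antisymmetrised part. Its total weight $S$ is the sum of the weights of the factors.

The second order constraints act on $V$ as the generators of $G$ [3,6]. The rotational ones restrict us to the $K$-invariant subspace $V^K$, which for $d=3$ is the result of [4]. Averaging over $G$ imposes the rest and gives the inner product

$$Q(\chi,\psi)=\int_G dg\,\langle\chi,U(g)\psi\rangle=\int_0^\infty \Phi_{\chi\psi}(t)\,s^d\,dt,\qquad \Phi_{\chi\psi}(t)=\langle\chi,e^{tB_1}\psi\rangle, \tag{2.1}$$

for $\chi,\psi\in V^K$. At each $t$ the form $\Phi_{\chi\psi}$ is hermitian on $V^K$, because a rotation reverses $B_1$. We abbreviate $\Phi_{\psi\psi}$ to $\Phi_\psi$.

Let $n(V)$ be the supremum of the dimensions of subspaces of $V^K$ on which (2.1) converges absolutely and is negative definite. The theorem of Marolf and Yu [8] says that if $S>d$, then (2.1) converges on all of $V^K$ and $n(V)=0$. We shall prove the following.

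**(A)** *For every sector, $V^K$ has a subspace of finite codimension on which (2.1) converges absolutely and is positive semi-definite. In particular $n(V)$ is finite.*

**(B)** *For $N\ge3$ identical light scalars with $d-2<N\Delta<d$, we have $n(V)=1$.*

**(C)** *For $N\ge3$ identical light scalars with $d=3$, we have $n(V)=0$ if $N\Delta\le1$ or $N\Delta\ge3$.*

## 3 Matrix Elements at Large Boosts

We use three standard results.

(i) In an irreducible representation, $K$-finite vectors satisfy

$$\langle\chi,e^{tB_1}\psi\rangle=\sum_{\nu,j}c_{\nu j}(\chi,\psi)\,t^je^{-\nu t} \tag{3.1}$$

at large $t$, and the series may be differentiated term by term. Only finitely many terms have $\mathrm{Re}\,\nu$ below a given bound. Each $c_{\nu j}$ is an $M$-invariant form of finite rank [10]. The weight is the least $\mathrm{Re}\,\nu$ that occurs. By multiplying series, the same statements hold in any sector.

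(ii) A unitary representation is *tempered* if and only if a dense set of vectors have matrix elements in $L^{2+\epsilon}(G)$ for all $\epsilon>0$. All its $K$-finite matrix elements are then $O(te^{-dt/2})$ [11]. The tensor product of a tempered representation with any unitary representation is tempered.

(iii) A non-tempered irreducible representation is determined by its weight $w<d/2$ and the representation of $M$ carried by its leading coefficient. Its exponents have the form $w+n$ or $d-w+n$, with $n=0,1,\dots$ [9,10]. We call it a scalar or a vector according to this representation of $M$.

We also need the spherical functions $\varphi^D_w(t)$, defined by averaging $(\cosh t-s\cos\theta)^{-w}$ over $S^D$. They obey

$$\varphi''+D\coth t\,\varphi'+w(D-w)\varphi=0,\qquad \varphi(0)=1,$$

and the hypergeometric contiguous relations

$$(\varphi^D_w)'=-\frac{w(D-w)}{D+1}\,s\,\varphi^{D+2}_{w+1},\qquad w\varphi^D_w+\coth t\,(\varphi^D_w)'=\frac{w(w+1)}{D+1}\,\varphi^{D+2}_{w+2}. \tag{3.2}$$

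For $0<w<D/2$, the function $\varphi_w^D$ is positive and decreasing, while $e^{wt}\varphi_w^D$ increases to a finite limit. The normalised $K$-invariant state $e$ of a light scalar has $\Phi_e=\varphi^d_\Delta$.

For a light scalar, (3.1) can be made explicit. Its states are polynomials on $S^d$, and in stereographic coordinates $\xi$ the boost is a dilatation [12]:

$$\langle\chi,e^{tB_1}\psi\rangle=e^{-\Delta t}\int d^d\xi\,(1+\xi^2)^{\Delta-d}\,\overline{\chi(\xi)}\;\hat\psi(e^{-t}\xi),\qquad \hat\psi=(1+\xi^2)^{-\Delta}\mathcal A\psi .$$

Here $\mathcal A$ multiplies the harmonics of each degree by a positive number that is analytic in $\Delta$. Taylor's theorem gives, for $0<\gamma<d-2\Delta$,

$$\langle\chi,e^{tB_1}\psi\rangle=\sum_{n<\gamma}c_n(\chi,\psi)\,e^{-(\Delta+n)t}+O(e^{-(\Delta+\gamma)t}), \tag{3.3}$$

locally uniformly in $\Delta$. The coefficient $c_n$ depends on $\psi$ only through the $n$th derivatives of $\hat\psi$ at the origin.

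**The non-tempered part of a sector.** We now show that the completion of any sector is the sum of a tempered representation and finitely many non-tempered irreducible ones. For two scalars such discrete components are familiar [12].

Call a coefficient $c_{\nu j}$ slow if $\mathrm{Re}\,\nu<d/2$. Let $T\subset V$ consist of the $\psi$ whose $K$-translates are all annihilated by the slow coefficients. These coefficients have finite total rank, so each $K$-type occurs finitely often in $V/T$.

The Lie algebra of $G$ is spanned by rotations, $B_1$, and generators contracted by $\mathrm{Ad}\,e^{tB_1}$. The last two kinds can be moved onto $\chi$ in (3.1) without slowing the decay. Hence $T$ is invariant under the Lie algebra. Its vectors are analytic, so its closure is $G$-invariant, and by (ii) it is tempered.

The projection of $V$ is dense in the orthogonal complement $H_0$ of $T$. So $H_0$ contains each $K$-type finitely often. It is therefore a direct sum of irreducibles, and $V$ projects onto its $K$-finite vectors. No summand is tempered, since a vector of $V$ projecting into such a summand would lie in $T$ by (ii). Each slow coefficient of $V$ is the direct sum of those of the summands, so their ranks add. Every summand contributes, and hence there are finitely many.

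For a product of $k$ light scalars of total weight $S_0$, the same count and (3.3) show that the summands have weights $S_0+n$. If $S_0<d/2$, the coefficient with $n=0$ has rank one, giving one scalar. The coefficient with $n=1$ carries at most $k$ vectors of $M$. One of these belongs to the scalar summand, since $\langle B_ie,e^{tB_1}B_ie\rangle=-\varphi'/s$ for $i\ne1$. Thus the summands are

$$\begin{gathered}\text{at most one scalar of weight }S_0,\quad\text{at most }k-1\text{ vectors of weight }S_0+1,\\ \text{and others of weight at least }S_0+2.\end{gathered} \tag{3.4}$$

For $d=3$ there are no others, as all weights are less than $3/2$.

**The finite part.** We extend $Q$ to all of $V^K$ by taking the constant term in the expansion of $\int_0^{t_0}\Phi\,s^d\,dt$ at large $t_0$. Divergent integrals are understood in this way from now on. Let $\mathrm{ind}\,Q$ be the maximal dimension of a negative definite subspace for the extended form. Clearly $n(V)\le\mathrm{ind}\,Q$.

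Call $\psi\in V^K$ a *divergence* if $\psi=\sum_aB_a\eta_a$, where $\eta_a\in V$ transforms as a vector under $K$. For $\chi\in V^K$, the functions $\langle\chi,U(g)\eta_a\rangle$ define a radial vector field on the hyperbolic space $G/K$, whose divergence is $\Phi_{\chi\psi}$. Thus

$$s^d\,\Phi_{\chi\psi}=\frac{d}{dt}\Big(s^d\langle\chi,e^{tB_1}\eta_1\rangle\Big). \tag{3.5}$$

If no exponent of the sector is an integer, the bracket has no constant term. Divergences are then $Q$-orthogonal to everything.

## 4 Reduction to Three Particles

Let $P_k$ project the first $k$ factors of $V_1\otimes\dots\otimes V_N$ onto their non-tempered part, with $P_0=1$. Let $P'_k$ do the same for the factors $k+1,\dots,N$. By (ii), $P_{k+1}\le P_k$, so

$$\Pi_k=(P_k-P_{k+1})(1-P'_{k+1})$$

is an orthogonal projection. Telescoping gives

$$1=\sum_{k=0}^{N-2}\Big(\Pi_k+P_kP'_{k+1}-P_{k+1}P'_{k+1}\Big)+P_{N-1}. \tag{4.1}$$

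Every term commutes with $G$, so $\Phi_\psi$ splits in the same way. The range of $\Pi_k$ lies in a product of two tempered representations. Each of the other projections maps $V$ into a finite sum of sectors with at most three particles.

First consider $\Pi_k\psi$. It is a finite sum $\sum_i\chi_i\otimes\chi_i'$ of products of $K$-finite vectors of tempered representations. For small $\epsilon>0$, regard $\varphi^d_\epsilon$ as a function on $G$ and put

$$f_{ij}=\langle\chi_i,U\chi_j\rangle\,\varphi^d_\epsilon,\qquad f'_{ij}=\langle\chi'_i,U\chi'_j\rangle\,\varphi^d_\epsilon .$$

The matrix functions $f$ and $\overline{f'}$ are positive definite, being matrix elements of unitary representations. By (ii) they are square integrable. Their Fourier transforms on $G$ are therefore positive operators. The Plancherel theorem [13] expresses $\sum_{ij}\int f_{ij}f'_{ij}$ as an integral of the trace of the product of these operators. Hence

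$$\int_0^\infty\Phi_{\Pi_k\psi}\,(\varphi^d_\epsilon)^2\,s^d\,dt\ \ge\ 0. \tag{4.2}$$

Note that $0<\varphi^d_\epsilon\le1$ and that $\varphi^d_\epsilon\to1$ as $\epsilon\to0$.

Next we show that, for three particles, the divergences have finite codimension in $V^K$. This is an algebraic counterpart of the known finiteness of invariant trilinear forms [14].

Choose a finite dimensional $K$-stable subspace generating each $V_i$, and filter $V$ by the number of boosts applied to these subspaces. On the associated graded space the boosts of particle $i$ act as a commuting vector variable $p_i$. The quadratic Casimir operator is constant on $V_i$, so $p_i^2=0$. Working modulo divergences imposes $p_1+p_2+p_3=0$, and hence $p_i\cdot p_j=0$.

By classical invariant theory [15], the $K$-invariant part of the quotient is a finitely generated module over the invariants of $p_1$ and $p_2$. Since $d+1\ge3$, these invariants are generated by scalar products, all of which vanish. So this part is finite dimensional. The argument covers fewer particles as well, on taking trivial factors.

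We can now prove (A). Call a state *fast* if it is annihilated, in either argument, by all $c_{\nu j}$ with $\mathrm{Re}\,\nu\le d$. Let $\mathcal D$ consist of the fast $\psi\in V^K$ whose components in all the sectors of at most three particles in (4.1) are fast divergences. These are finitely many linear conditions, and (2.1) converges absolutely on $\mathcal D$.

For $\psi\in\mathcal D$, each of those components has zero norm by (3.5). So $\sum_k\Phi_{\Pi_k\psi}$ is integrable, with integral $Q(\psi,\psi)$. By (4.2) and dominated convergence this is non-negative. Intersecting $\mathcal D$ with a symmetrised or antisymmetrised subspace preserves finite codimension, so (A) follows.

For counting we need a sharper statement. Take $N\geq3$ light scalars with *generic* weights, meaning that $1,\Delta_1,\dots,\Delta_N$ are rationally independent. By (iii) and (3.4), every exponent in every term of (4.1) is an integer plus $\pm\Delta_1\pm\dots\pm\Delta_N$. It is therefore real and not an integer.

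By (ii), $\Phi_{\Pi_k\psi}=O(t^2e^{-dt})$. Its exponents then all exceed $d$, so it is integrable, and its integral is non-negative by (4.2). In each two particle sector the two weights differ. There is thus no invariant pairing between the factors, every $K$-invariant state is a divergence, and $Q$ vanishes. We are left with

$$Q(\psi,\psi)\ \ge\ \sum_{k=1}^{N-2}Q(P_kP'_{k+1}\psi,\;P_kP'_{k+1}\psi). \tag{4.3}$$

So $\mathrm{ind}\,Q$ is at most the sum of the indices of the three particle sectors on the right.

## 5 The Three Particle Norms

In this section the weights are generic and every $\Delta_i<S/2$. We call the $k$th term of (4.3) a *vertex*. It has a middle particle of weight $\Delta=\Delta_{k+1}$ and two branches. The branches contain $k$ and $N-1-k$ particles, with total weights $S_-$ and $S_+$, and each supplies the representations (3.4). Exactly one vertex, the *central* one, has both $S_\pm<S/2$. At every other vertex one of $S_\pm$ exceeds $S/2$.

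The basic integral is due to Bros, Epstein, Gaudin, Moschella and Pasquier [16]. With $\alpha_i=D/2-w_i$,

$$I_D(w_1,w_2,w_3)=\int_0^\infty\varphi^D_{w_1}\varphi^D_{w_2}\varphi^D_{w_3}\,s^Ddt=C_D\,\frac{\prod_{\pm\pm\pm}\Gamma\big(\frac12(\frac D2\pm\alpha_1\pm\alpha_2\pm\alpha_3)\big)}{\prod_i\Gamma(w_i)\Gamma(D-w_i)}, \tag{5.1}$$

where $C_D>0$. They obtain this for imaginary $\alpha_i$. It extends to our finite parts because, away from integer exponents, these are the analytic continuation in the $\alpha_i$. If all $w_i$ lie in $(0,D/2)$ and $W=\sum w_i$, then $I_D$ has the sign of

$$\Gamma\big(\tfrac12(W-D)\big)\prod_i\Gamma\big(\tfrac12W-w_i\big). \tag{5.2}$$

It is convenient to regard states as fields on $G/K$, so that $B_a$ becomes $\nabla_a$. A scalar of weight $\Delta$ is generated by $e$, with $\nabla^2e=-\lambda e$ and $\lambda=\Delta(d-\Delta)$. A vector of weight $w$ is generated by states $A_a$ obeying the Proca equations

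$$\nabla^aA_a=0,\qquad\nabla^aF_{ab}=-\mu A_b,$$

where $F_{ab}=\nabla_aA_b-\nabla_bA_a$ and $\mu=(w-1)(d-1-w)>0$.

Write $[\chi,\psi]=\langle\chi,e^{tB_1}\psi\rangle$ and let $i,j\neq1$. With $\varphi=[e,e]$, the non-zero matrix elements among $e$ and $\nabla e$, and between $A$ and $A$ or $F$, are

$$\begin{gathered}[e,\nabla_1e]=-[\nabla_1e,e]=\varphi',\qquad[\nabla_1e,\nabla_1e]=-\varphi'',\qquad[\nabla_ie,\nabla_je]=-\delta_{ij}\varphi'/s,\\ [A_1,A_1]=f,\qquad[A_i,A_j]=\delta_{ij}f_\perp,\qquad[A_i,F_{1j}]=-[F_{1j},A_i]=\delta_{ij}h.\end{gathered} \tag{5.3}$$

To find the last three functions, use polar coordinates $(t,n)$ on $G/K$. The matrix element of $A$ with a fixed $A_b$ is the one-form $fn_b\,dt+sf_\perp\,dn_b$. The definition of $F$ and the Proca equations give

$$sh=(sf_\perp)'-f,\qquad (s^df)'=d\,s^{d-1}f_\perp,\qquad h=-\mu sf/d. \tag{5.4}$$

It follows that $f''+(d+2)\coth t\,f'+(\mu+2d)f=0$, so $f=\varphi^{d+2}_{w+1}$.

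The graded argument of Section 4 shows that, modulo divergences, $V^K$ is spanned by states corresponding to the invariant contractions of the $p_i$ and the $A$'s. Besides the earlier relations, each $A$ is orthogonal to its own $p_i$. We write $\equiv$ for equality modulo divergences.

**Three scalars.** The only state is $e_1e_2e_3$, and its norm is $I_d(S_-,\Delta,S_+)$. In the two ranges below, a branch with $S_\pm>S/2$ gives an argument $\frac12S-S_\pm$ in $(-1,0)$, and so reverses the sign of (5.2).

- If $d-2<S<d$, the norm is negative only at the central vertex.
- If $d=3$ and $S<1$, it is negative at every vertex except the central one.

**One vector.** This case needs $d\ge3$. The only state is $A^a(\nabla_ae_1)e_2\equiv-A^ae_1\nabla_ae_2$. Pairing these two forms by (5.3) gives the norm $\int f\varphi_1'\varphi_2'\,s^d\,dt$.

By (3.2) this is a positive multiple of $I_{d+2}$ with each weight raised by one, so that $W=S+4$. For $S>d-2$ the integral converges and its integrand is positive. For $d=3$ and $S<1$, (5.2) has the sign of $(S-1)(S-2S_\pm)$, where $S_\pm$ refers to the branch supplying the vector.

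- If $d-2<S<d$, the norm is positive.
- If $d=3$ and $S<1$, it is negative exactly when the vector's branch has $S_\pm<S/2$.

**Two vectors.** We need this case only for $d=3$. Let the vectors $A$ and $\tilde A$ have weights $S_-+1$ and $S_++1$, so that $S_\pm<\frac12$. Put $\delta=\mu-\tilde\mu\ne0$. There are three contractions, represented by

$$O_1=e\,A^a\tilde A_a,\qquad O_2=(\nabla^ae)F_{ab}\tilde A^b,\qquad O_3=\epsilon^{abcd}F_{ab}\tilde A_c\nabla_de .$$

Let $\tilde O_2$ and $\tilde O_3$ be obtained by exchanging $A$ and $\tilde A$. Integration by parts gives $O_2-\tilde O_2\equiv\delta\,O_1$ and $O_3\equiv\tilde O_3$.

By (5.3), $O_3$ is orthogonal to $O_1$ and $\tilde O_2$. Also $[O_3,\tilde O_3]=-24h\tilde h\varphi'/s$, which is positive and $O(e^{-(S+3)t})$. So $O_3$ has positive norm.

For the other two states, (5.3) gives

$$[O_1,O_2]=3\varphi'h\tilde f_\perp,\qquad[O_2,\tilde O_2]=3\varphi''h\tilde h .$$

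Define

$$X=\int s^5f\tilde f\,\varphi\,dt,\qquad Y=-\int s^5f\tilde f\coth t\;\varphi'\,dt .$$

Integrating by parts and using the differential equations, we find

$$\int s^5\varphi'(f\tilde f)'\,dt=\lambda X+2Y,\qquad\int s^5\varphi'(f\tilde f'-f'\tilde f)\,dt=-\delta X .$$

With (5.4) these give

$$Q(O_1,O_2)=\tfrac16\mu\big[(\delta-\lambda)X+4Y\big],\qquad Q(O_2,\tilde O_2)=\tfrac13\mu\tilde\mu\,(3Y-\lambda X). \tag{5.5}$$

Now put $\alpha=\frac12-S_-$, $\tilde\alpha=\frac12-S_+$ and $R(z)=\prod_{\pm\pm}(z\pm\alpha\pm\tilde\alpha)$. The second relation in (3.2) applies to $\varphi$ with $w=z$ for both $z=\Delta$ and $z=3-\Delta$. Together with (5.1) it gives

$$zX-Y=\tfrac14z(z+1)\,I_5(S_-+2,S_++2,z+2)=\kappa R(z)$$

for both values. The constant $\kappa$ is the same in each case and is a positive multiple of

$$\prod_{\pm\pm}\Gamma\big(\tfrac12(\Delta\pm\alpha\pm\tilde\alpha)\big)\,\Gamma\big(\tfrac12(3-\Delta\pm\alpha\pm\tilde\alpha)\big).$$

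Write $\tau=\mu+\tilde\mu$, $q=8+2\tau-2\lambda$ and $r=\lambda^2-\delta^2$. Using $\mu=\frac14-\alpha^2$ and $z^2=3z-\lambda$, we get $R(z)=3qz-(\lambda q+r)$. So $X=3\kappa q$ and $Y=\kappa(\lambda q+r)$, and (5.5) becomes

$$Q(O_1,O_2)=\tfrac16\kappa\mu\big[(\lambda+3\delta)q+4r\big],\qquad Q(O_2,\tilde O_2)=\kappa\mu\tilde\mu\,r .$$

Exchanging the vectors gives $Q(O_1,\tilde O_2)$. Then $O_2-\tilde O_2\equiv\delta\,O_1$ gives

$$Q(O_1,O_1)=\tfrac16\kappa\big[(\lambda+3\tau)q+4r\big]. \tag{5.6}$$

The Gram determinant of $O_1$ and $O_2$ is

$$\begin{aligned}Q(O_1,O_1)Q(O_2,\tilde O_2)-Q(O_1,O_2)Q(O_1,\tilde O_2)&=\tfrac29\kappa^2\mu\tilde\mu\big[(\lambda q+r)^2-9qr\big]\\&=\tfrac29\kappa^2\mu\tilde\mu\,R(\Delta)R(3-\Delta).\end{aligned} \tag{5.7}$$

The numbers $\Delta\pm\alpha\pm\tilde\alpha$ are $S-1$, $S-2S_-$, $S-2S_+$ and one that is positive. All exceed $-1$, and all of $3-\Delta\pm\alpha\pm\tilde\alpha$ are positive. Hence $\kappa$ and (5.7) both have the sign of $(S-1)(S-2S_-)(S-2S_+)$. The bracket in (5.6) is positive, because $q\ge7/2$ and $\delta^2\le\tau^2\le\tau/2$.

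- If $S<1$, there is one negative direction at the central vertex and none at the others.
- If $S>1$, there is none.

## 6 A Light Scalar Field

We now take $N\ge3$ scalars of equal weight $\Delta$, with $S=N\Delta$. At first we do not symmetrise. From here on $e$ denotes the state with all $N$ quanta in the homogeneous mode, and $\varphi=\varphi_\Delta^d$.

Equal weights are not generic, so we use continuity. Since $S>2\Delta$, we can choose $\gamma$ in (3.3) slightly larger than $d-S$, for these and all nearby weights. Multiplying the expansions gives

$$\Phi_{\chi\psi}=\sum_{n<\gamma}c_n(\chi,\psi)\,e^{-(S+n)t}+O(e^{-(S+\gamma)t}), \tag{6.1}$$

with a remainder that is integrable against $s^d$, locally uniformly in the weights. On $V^K$ we have $c_1=0$, since there is no $M$-invariant vector in $\mathbb C^d$. So only $c_0$ appears if $d-2<S<d$, and only $c_0$ and $c_2$ if $d=3$ and $S<1$.

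In both ranges the finite part is continuous in the weights. A finite dimensional negative definite subspace stays negative definite under a small change of weights. Any bound on $\mathrm{ind}\,Q$ for nearby generic weights therefore holds for equal ones.

**The range $d-2<S<d$.** Consider the three particle sectors in (4.3). Apart from those with three scalars, or with two scalars and one vector of weight $S_\pm+1$, they have total weight at least $S+2>d$. They are then positive by [8], or directly by Section 5 when $d=3$. Among the rest, only the three scalars at the central vertex give a negative direction. Thus $\mathrm{ind}\,Q\le1$.

For the converse, let $c=\lim e^{St}\varphi^N$. The difference $ce^{-St}-\varphi^N$ is positive, and by (6.1) it is integrable against $s^d$. Therefore

$$Q(e,e)<c\int_0^\infty e^{-St}s^d\,dt=\frac{c\;d!}{2^{d+1}\prod_{j=0}^d\big(j+\frac12(S-d)\big)}<0. \tag{6.2}$$

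This is only a finite part. To obtain a convergent norm, take the symmetric state

$$\psi_N=\Big(\sum_aB_a^2-\omega\Big)e,\qquad\omega=S(S-d). \tag{6.3}$$

Its matrix element is $(L-\omega)^2\varphi^N$, where $L=\partial_t^2+d\coth t\,\partial_t$. Since $(L-\omega)e^{-St}=O(e^{-(S+2)t})$, its norm converges absolutely. The terms containing $L$ integrate to boundary terms with no constant part. So $Q(\psi_N,\psi_N)=\omega^2Q(e,e)<0$, which proves (B).

**The range $S<1$, $d=3$.** Let the branches at the central vertex contain $n_-$ and $n_+$ particles, so that $n_-+n_+=N-1$. By (3.4) and Section 5:

- three scalars give at most $N-3$ negative directions;
- one vector gives at most $j-1$ for each branch of $j$ particles with $S_\pm<S/2$, and these branches have $j=1,\dots,n_-$ on the left and $j=1,\dots,n_+$ on the right;
- two vectors give at most $(n_--1)(n_+-1)$.

Adding these,

$$\mathrm{ind}\,Q\le N-3+\binom{n_-}2+\binom{n_+}2+(n_--1)(n_+-1)=\tfrac12N(N-3). \tag{6.4}$$

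For $N=3$ this is zero. For $N\ge4$ we show that the bound is exhausted by states orthogonal to the symmetric ones. Let $B^{(i)}_a$ act on the $i$th particle and put

$$\psi=\sum_a\big(B_a^{(1)}-B_a^{(2)}\big)\big(B_a^{(3)}-B_a^{(4)}\big)e .$$

Set $u=-\varphi'/\varphi$. For $t>0$ we have $0<u<\Delta$ and $u'=u^2-3u\coth t+\lambda$. The rules (5.3) give $\Phi_\psi=4\varphi^N(u'^2+3u^2/s^2)$. Using the derivative of the equation for $u$, this becomes

$$\tfrac14s^3\Phi_\psi=\big(\varphi^Ns\,u\,y\big)'+(N-2)\,\varphi^Nu^2y\,s,\qquad y=s^2u', \tag{6.5}$$

where

$$y'=(2u-\coth t)\,y+3u,\qquad y(0)=0 .$$

Let $y_*=3\Delta/(1-2\Delta)$. The right side of this equation is negative at $y=y_*$, so $y<y_*$ for all $t$. Since $u=\Delta+O(e^{-2t})$, the equation also gives $y=y_*+O(e^{-(1-2\Delta)t})$.

The bracket in (6.5) is thus a multiple of $e^{(1-S)t}$ plus $O(e^{-(N-2)\Delta t})$, and has no constant term. Moreover

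$$\big(c\Delta^2y_*e^{-St}-\varphi^Nu^2y\big)s$$

is positive and $O(e^{-(N-2)\Delta t})$. Hence

$$Q(\psi,\psi)<4(N-2)\,c\Delta^2y_*\int_0^\infty e^{-St}s\,dt=\frac{4(N-2)\,c\Delta^2y_*}{S^2-1}<0 .$$

The permutations of $\psi$ span the irreducible representation of the symmetric group with Young diagram $(N-2,2)$, whose dimension is $\frac12N(N-3)$. The form $Q$ is permutation invariant. By Schur's lemma it is negative definite on this space, and the space is $Q$-orthogonal to all symmetric states. A symmetric state of negative norm would now contradict (6.4). So $Q$ is positive semi-definite for identical bosons with $N\Delta<1$.

**The end points.** Suppose $S=3$ and the norm of $\psi$ converges absolutely. Adjoin a scalar of weight $\epsilon$ in its homogeneous mode. By [8], $\int\Phi_\psi\,\varphi^3_\epsilon\,s^3dt\ge0$. Dominated convergence then gives $Q(\psi,\psi)\ge0$.

Finally let $S=1$. For symmetric $\psi\in V^K$, the coefficients $c_0$ and $c_2$ in (6.1) depend on $\psi$ only through the value $\ell_0$ and the second derivatives of $\hat\psi(\xi_1,\dots,\xi_N)$ at the origin. Symmetry and $M$-invariance leave two independent second derivatives. Invariance under $K$ gives $\hat\psi(\xi,\dots,\xi)=\ell_0(1+\xi^2)^{-S}$, which fixes one combination of them. Call the other $\ell_2$.

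By hermiticity, $c_0(\psi,\psi)$ is a non-zero multiple of $|\ell_0|^2$. When $\ell_0=0$, $c_2(\psi,\psi)$ is a multiple of $|\ell_2|^2$. To see that this multiple is non-zero, write $\varphi^N=ce^{-t}(1-\beta e^{-2t}+\dots)$, where $\beta\ge0$ because $e^t\varphi^N$ is increasing. Applying $(L+2)^2$ shows that the state (6.3) has $c_0=0$ and $c_2=-4c(3+\beta)\ne0$.

A state whose norm converges absolutely therefore has $\ell_0=\ell_2=0$. These two functionals are independent on the span of $e$ and $\psi_N$. If we lower $\Delta$ slightly, we can keep both zero by adding small multiples of these two states. The norm is then non-negative, because $S<1$. By (6.1) it converges uniformly as $\Delta\to1/N$, so the limit is non-negative too. This completes the proof of (C).

## 7 Discussion

We can now describe the model of [4] on a de Sitter background, with all ten second order constraints imposed. A single graviton has no $SO(4)$ invariant state. Every other sector containing a graviton lies above the threshold and is positive by [8]. The sector with $N\ge3$ scalar quanta has exactly one negative direction if $1<N\Delta<3$, and none otherwise.

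These sectors are therefore all free of negative norms if and only if $\Delta\ge1$. Restoring the Hubble constant $H$, the condition is $m^2\ge2H^2$. For a very light field they contain about $2/\Delta\simeq6H^2/m^2$ negative directions in all.

Each negative direction can be represented by (6.3). Up to normalisation and a divergence, this is the state with all $N$ quanta in the homogeneous mode, which is the mode retained in mini-superspace. Since the index is one, every state orthogonal to it has non-negative norm. Discarding it thus leaves a positive semi-definite inner product. We have not shown that this removal is compatible with the action of observables, or with higher orders of perturbation theory.

The return of positivity at $N\Delta\le1$ depends on Bose statistics. Section 6 shows that for $N$ distinguishable scalars of the same mass with $N\Delta<1$, the index of $Q$ is exactly $\frac12N(N-3)$.

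In the remaining cases we have proved finiteness but have not found the exact number. These include sectors with fewer than three scalars, light particles with spin, and scalars with $N\Delta\le d-2$ in more than four dimensions. The identity (4.1) applies to all of them, and counting their negative directions would require the analogue of Section 5 for higher spins.
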